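\documentclass[12pt,reqno]{amsart}

\usepackage{a4wide}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\usepackage[inline]{enumitem}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem*{claim*}{Claim}

\providecommand{\Z}{\mathbb{Z}}
\providecommand{\N}{\mathbb{N}}
\providecommand{\R}{\mathbb{R}}
\providecommand{\T}{\mathbb{T}}
\providecommand{\E}{\mathop{\mathbb{E}}}
\providecommand{\wh}{\widehat}
\providecommand{\wt}{\widetilde}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\providecommand{\Spec}{\mathop{\rm Spec}\nolimits}

\numberwithin{equation}{section}

\begin{document}

\title{Bounds for modular Rado numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that $n$ linear equations satisfy the columns condition modulo a prime $p$, and have no monochromatic solution in some $r$-colouring of the non-zero residues. We show that $p\leq \exp(\exp((2r)^{O_n(1)}))$ whatever the coefficients, and that $p \leq \exp((2r)^{O(1)})$ when $n=2$. In the other direction $p$ can be as large as $\exp(\Omega_n(r^{n+1}))$.
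\end{abstract}

\maketitle

\section{Introduction}

A matrix over a field satisfies the \textbf{columns condition} if its columns can be split into blocks $P_1,\dots,P_k$ so that the columns in $P_j$ sum to an element of $V_{j-1}$, where $V_j$ is the span of the first $j$ blocks and $V_0=\{0\}$. Write $P(n,r)$ for the supremum of the primes $p$ for which there are a matrix $A$ with $n$ rows satisfying the columns condition over $\Z/p\Z$, and an $r$-colouring of $(\Z/p\Z)^*$ with no monochromatic solution to $Ax=0$. The entries of $A$ may vary with $p$, so Rado's theorem does not show that $P(n,r)$ is finite. That is due to Sanders.

\begin{theorem}[{\cite[Theorems 1.2 \& 1.3]{SanMod}}]
$P(n,r)$ is finite for all $n$ and $r$, and $P(1,r)\leq \exp((2r)^{O(1)})$.
\end{theorem}

For $n\geq 2$ the bound in \cite{SanMod} comes from iterating the Hales--Jewett theorem. Our first result replaces it by a double exponential.

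\begin{theorem}\label{thm.all}
Suppose that $n,r \in \N$. Then $P(n,r) \leq \exp(\exp((2r)^{O_n(1)}))$.
\end{theorem}

For a fixed integer matrix, bounds of this shape were proved by Chapman and Prendiville \cite{CP} for Brauer configurations and by Sanders \cite{SanBoot} in general. Those bounds depend on the entries of the matrix, and so give no information about $P(n,r)$.

Sanders suggested in \cite{SanMod} that a single exponential may be enough for every $n$, and drew attention to the case $n=2$. We prove that case.

\begin{theorem}\label{thm.two}
Suppose that $r \in \N$. Then $P(2,r)\leq \exp((2r)^{O(1)})$.
\end{theorem}

The closest earlier result is that of Prendiville \cite[Theorem 1.3]{Pre}, who obtained a singly exponential bound for the configuration $d,x,x+d,x+2d$ in vector spaces over $\mathbb{F}_3$. Theorem \ref{thm.two} has to deal with $d,x,x+ad,x+bd$ in $\Z/p\Z$ for arbitrary residues $a$ and $b$.

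Finally, Theorem \ref{thm.two} is best possible up to the value of the exponent, which is at least $3$, and in any singly exponential bound the exponent has to grow with $n$.

\begin{theorem}\label{thm.lower}
Suppose that $n,k \in \N$. Then $P(n,(5n+4)k) \geq 2^{k^{n+1}}$.
\end{theorem}

We have not been able to prove a singly exponential bound for $n \geq 3$, and there the gap between Theorems \ref{thm.all} \& \ref{thm.lower} remains.

Both upper bounds come from increasing the sum of the densities of the colour classes, each measured on its own structured set, as in \cite{CP,SanBoot,SanMod}. The coefficients cannot be treated as small, so every step multiplies the existing structure by them. This is affordable because they commute, and so generate only polynomially many multipliers; for one coefficient this device is in \cite[\S3]{SanMod}.

The increments for Theorem \ref{thm.all} come from the inverse theorem of Leng, Sah and Sawhney \cite{LSSinv}. For Theorem \ref{thm.two} we follow Prendiville in incrementing on quadratic level sets. The main difficulty is to stop the complexity feeding back into itself: the number of new quadratic forms at a step must depend only on $r$, and the number of new linear frequencies must not depend on the number of old ones.

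\subsection*{Notation} Throughout $G:=\Z/p\Z$, $\T:=\R/\Z$, $[N]:=\{1,\dots,N\}$ and $e(\theta):=\exp(2\pi i\theta)$. We write $\|\theta\|$ for the distance from $\theta$ to $\Z$, and $\|z\|:=\sum_i\|z_i\|$ for $z \in \T^c$. The uniform probability measure on $X$ is $\mu_X$. Convolutions and $\ell_q$-norms on $G$ use counting measure, and $\wh f(\zeta):=\sum_x f(x)e(-\zeta x/p)$. For $1 \in \cA \subset G$ the set $\cA^D$ of $D$-fold products of elements of $\cA$ satisfies
\begin{equation}\label{eqn.growth}
|\cA^D|\leq (D+1)^{|\cA|}.
\end{equation}
In proving the upper bounds we may assume that $r \geq 2$ and that $p$ is large.

\section{The columns condition and the proof of Theorem \ref{thm.lower}}

We use the columns condition only through the following parametrisation, which goes back to Deuber \cite{Deu}; see also \cite[\S2]{SanMod}. A linear form $t_j+\sum_{i>j}f_it_i$ is said to have \textbf{level} $j$.

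\begin{lemma}\label{lem.forms}
Suppose that $A$ has $n$ rows and satisfies the columns condition over $G$. Then there are $k \leq n+1$ and a list of linear forms such that for every $t \in G^k$ there is a solution of $Ax=0$ each of whose entries is the value at $t$ of a form in the list. The list consists of $t_1,\dots,t_k$ and at most $n$ further forms, of levels less than $k$, with at least one of each such level.
\end{lemma}
\begin{proof}
Take blocks $P_1,\dots,P_k$ with $k$ minimal. If $V_j=V_{j-1}$ for some $j<k$ then $P_j$ and $P_{j+1}$ could be merged, so $V_0\subsetneq \dots \subsetneq V_{k-1}$. By extending a basis one block at a time, choose at most $n$ columns $b_l$ such that those in the first $j$ blocks form a basis of $V_j$ for each $j<k$. The columns of $P_i$ sum to $-\sum_l f_{li}b_l$, where only $b_l$ from earlier blocks occur. To a column $b_l$ in $P_j$ assign the value $t_j+\sum_{i>j}f_{li}t_i$, and to every other column in $P_j$ assign $t_j$. This is a solution.
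\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.lower}]
Let $p$ be a prime with $2^{k^{n+1}}<p<2^{k^{n+1}+1}$, and put $a_l:=2^{k^l}$ and $m:=(n+1)k$. The system $x_l=x+a_ld$ for $l \in [n]$ satisfies the columns condition, since the columns of $x,x_1,\dots,x_n$ sum to zero and span $G^n$.

Let $W_i:=\{z:\|a_1^iz/p\|\leq 2^{-i-1}\}$, so $W_0=G$. For $0\leq i<m$ split $W_i\setminus W_{i+1}$ into four classes according to the quarter of $[-2^{-i-1},2^{-i-1}]$ containing $a_1^iz/p$. If $x$ and $x+a_1d$ are in one such class then $d \in W_{i+1}$, so the class contains no solution.

Let $U_i$ be the set of $z$ such that $\|a_1^m a_1^{e_1}\cdots a_n^{e_n}z/p\|\leq 2^{e_1+\dots+e_n-m-1}$ whenever $e_1,\dots,e_n\geq 0$ have sum at most $i$, so $U_0=W_m$. If $x,x+a_1d,\dots,x+a_nd$ and $d$ lie in $U_i$ then $d \in U_{i+1}$, so $U_i\setminus U_{i+1}$ contains no solution. We have now covered $G\setminus U_{nk}$ by $4m+nk$ solution-free sets.

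If $z \in U_{nk}$ and $\theta:=a_1^mz/p$ then, expanding $j$ in base $k$, we have $\|2^{kj}\theta\|\leq 2^{-k-1}$ for all $0\leq j<k^n$. Inductively $\|2^{kj}\theta\|=2^{kj}\|\theta\|$ for these $j$. Hence $\|\theta\|\leq 2^{-k^{n+1}-1}<1/p$ and $z=0$.
\end{proof}

\section{Proof of Theorem \ref{thm.all}}

In this section implied constants may depend on $n$. The analytic input is the following, which is proved in \S\ref{sec.boxes}. It matters that each box has the same common difference in all $N$ directions.

\begin{proposition}\label{prop.boxes}
Suppose that $\eta \in (0,1/2)$, that $\log\log L$ exceeds a sufficiently large power of $2N/\eta$, and that $L_1:=\lfloor \eta L/N\rfloor$. Suppose that $f:\Z^N\to[-1,1]$, and that $b_0,\dots,b_n$ are $[-1,1]$-valued functions of $y_0,\dots,y_n \in \Z^N$ with $b_l$ independent of $y_l$. Then there is $L'$ with $\log\log L'\geq \log\log L-(2N/\eta)^{O(1)}$, and a family $\mathcal{P}$ of disjoint boxes $x+q\cdot [L']^N\subset [L]^N$ covering all but $\eta L^N$ points, such that
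\begin{equation*}
\Big|\E_{y_0 \in [L]^N;\,y_1,\dots,y_n \in [L_1]^N} f(y_0+\dots+y_n)\prod_{l=0}^n b_l\Big| \leq \E_{P \in \mathcal{P}}\Big|\E_{y \in P}f(y)\Big|+O(\eta).
\end{equation*}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm.all}]
Take the forms from Lemma \ref{lem.forms}. Let $\cA$ consist of the non-zero elements $\pm f''/(f-f')$, where $f\neq f'$ and $f''$ range over $0$, $1$ and the coefficients of the forms. Then $|\cA|=O(1)$.

A \textbf{grid} is a triple $W=(w,D,L)$ with $w \in G\setminus\{0\}$ and $L \leq p$. Let $\mu_W$ be the law of $w\sum_{m \in \cA^D}y_mm$ with the $y_m$ independent and uniform on $[L]$. Let $\|x\|_W$ be the least value of $\max_m|y_m|/L$ over representations of $x$ in this shape with $y_m \in \Z$. Write $W'\prec W$ if $D'<D$ and $w'=qw$ for some $q \in \N$ with $qL'\leq \sqrt L$. This relation is transitive, and
\begin{equation}\label{eqn.grid}
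\|\mu_W(\cdot+x)-\mu_W\|_1\leq 2|\cA^D|\|x\|_W \quad\text{and}\quad \|ax\|_W\leq L^{-1/2}\|x\|_{W'}
\end{equation}
whenever $a \in \cA$ and $W'\prec W$. Put $W^-:=(w,D-1,\lfloor L^{1/3}\rfloor)$.

Let $D_0:=r^{C}$, and call $W$ \textbf{ample} if $0\leq D\leq D_0$ and $\log\log L\geq (D+1)D_0^{C'}$, where $C$ and $C'$ are large constants. For ample grids the errors arising from (\ref{eqn.grid}) below are smaller than $\exp(-D_0)$, and we call them negligible. If $W$ is ample and $D\geq 1$ then $W^-$ is ample.

\begin{claim*}
For each $j \in [k]$ there is $T_j=r^{O(1)}$, independent of $C$ and $C'$, with the following property. For every ample $W$ with $D\geq T_j$ there are an ample $W'\prec W$ with $D'\geq D-T_j$, points $\tau_j,\dots,\tau_k$ with $\|\tau_i\|_W\leq T_j$, and a colour class $A$, such that if the $t_i-\tau_i$ are independent with law $\mu_{W'}$ then, with probability at least $1/T_j$, every form of level at least $j$ has its value in $A$.
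\end{claim*}

Taking $C$ so that $D_0\geq T_1$, the claim and Lemma \ref{lem.forms} show that $(1,D_0,p)$ cannot be ample, which is the theorem.

We prove the claim by downward induction. For $j=k$ take $W'=W^-$ and $\tau_k=0$, noting that $\mu_{W'}(\{0\})\leq 1/L'$. Now suppose it holds for $j+1$, write $T:=T_{j+1}$, and put $\eta:=(2T)^{-n-2}/(n+1)$. We construct ample grids $W=W_0\succ W_1\succ\cdots$, and for each colour class $A$ put
\begin{equation*}
\alpha_i(A):=\max\{\mu_{W_i}(A-x):\|x\|_W\leq 3i\}.
\end{equation*}
Since $\mu_{W_i}\ast\mu_{W_{i+1}}$ differs negligibly from $\mu_{W_i}$, none of these numbers decreases with $i$ by more than a negligible amount. We show that at each step either the claim holds or one of them increases by $\eta/4$, and that $D$ decreases by at most $T+2$. There are then $O(r/\eta)$ steps, and the claim follows.

Apply the inductive hypothesis to $W_i^-$ to get $W'$, $\tau_{j+1},\dots,\tau_k$ and $A$. Let $t=(t_{j+1},\dots,t_k)$ be the resulting random point, and let $b(t)$ indicate that the forms of level above $j$ have their values in $A$. Let $\alpha:=\alpha_i(A)$ be attained at $x_0$. We have $\mu_{W'}(A-\tau_{j+1})\geq 1/T$, so if $\alpha<1/2T$ we may take $W_{i+1}:=W'$.

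Otherwise let $x-x_0$ have law $\mu_{W_i}$, and write the distinct forms of level $j$ as $x+u_0(t),\dots,x+u_s(t)$, where $s \leq n$. If $\E b(t)\prod_l1_A(x+u_l(t))\geq \alpha^{s+1}/2T$ then the claim follows on replacing $\mu_{W_i}$ by $\mu_{W_i}\ast \mu_{W'}$ and choosing $\tau_j$ by averaging. If not, then by telescoping and relabelling there are $f_1,\dots,f_s:G\to[0,1]$ such that $f:=1_A-\alpha$ has
\begin{equation}\label{eqn.tele}
\Big|\E b(t)f(x+u_0(t))\prod_{l=1}^sf_l(x+u_l(t))\Big|\geq \eta.
\end{equation}

Let $N:=|\cA^{D'-1}|$, and regard $y \in \Z^N$ as the residue $w'\sum_m y_mm$. Take $y_0,\dots,y_n$ as in Proposition \ref{prop.boxes}, with side $\lfloor L'^{1/3}\rfloor$ and a small constant multiple of $\eta$ as the accuracy. For $1\leq l\leq s$ choose a variable whose coefficients $f'$ in $u_0$ and $f''$ in $u_l$ differ. Add $y_l/(f'-f'')$ to that variable and subtract $f''y_l/(f'-f'')$ from $x$. For $l=0$ and $l>s$ just add $y_l$ to $x$. By (\ref{eqn.grid}) this changes (\ref{eqn.tele}) negligibly. It adds $y_0+\dots+y_n$ to the argument of $f$, while the factor $b$ is independent of $y_0$ and the factor $f_l$ is independent of $y_l$.

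Proposition \ref{prop.boxes} therefore gives, for each $(x,t)$, a family of boxes $P$ such that the mean of $f$ over $x+u_0(t)+P$ has absolute value at least $3\eta/4$ on average. Without the absolute value the average is at least $-\eta/4$, because the boxes almost cover the cube and $\E f(x)=0$. Hence one of these means is at least $\eta/4$. If that box has difference $q$ and side $L''$ then $W_{i+1}:=(qw',D'-1,L'')\prec W'$ is ample and $\alpha_{i+1}(A)\geq \alpha+\eta/4$.
\end{proof}

\subsection{Passing to boxes}\label{sec.boxes}
We use the terminology for nilmanifolds from \cite[\S\S3--4]{LSSinv}, and two results.

The first is the inverse theorem \cite[Theorem 1.2]{LSSinv}: if $u$ is $1$-bounded and $\|u\|_{U^{n+1}[N']}\geq \delta$ for some $\delta<1/2$, then $u$ has correlation at least $\exp(-\log^{O(1)}(2/\delta))$ with a degree $n$ nilsequence $F(g(\cdot)\Gamma)$ whose dimension is at most $\log^{O(1)}(2/\delta)$ and whose complexity and Lipschitz norm are at most $\exp(\log^{O(1)}(2/\delta))$.

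The second is Schmidt's theorem in the form of \cite[Proposition 2.2]{LSSsz}: for reals $\theta_1,\dots,\theta_m$ and $k,Q \in \N$ there is $q \in [Q]$ with $\max_i\|q^k\theta_i\|=O_k(mQ^{-\Omega_k(1/m^2)})$.

The next lemma is a version of \cite[Lemma 2.1]{LSSsz} in several variables, and we follow the proof given there.

\begin{lemma}\label{lem.nil}
Suppose that $g_1,\dots,g_T$ are polynomial sequences on degree $n$ nilmanifolds of dimension at most $d$ and complexity at most $M$, and that $\iota:\Z^N\to\Z$ is linear. Suppose that $\epsilon \in (0,1)$, and that $\log L$ exceeds a sufficiently large power of $J:=2TdMN/\epsilon$. Then all but $\epsilon L^N$ points of $[L]^N$ can be partitioned into boxes $x+q\cdot[L']^N$, with $\log L'\geq J^{-O(1)}\log L$, on each of which every $g_i(\iota(y))\Gamma_i$ has diameter at most $\epsilon$.
\end{lemma}
\begin{proof}
Call a quantity small if it is at most $L^{-J^{-O(1)}}$. First consider at most $J$ real polynomials on $\Z^N$ of degree $k=O(1)$. They have $J^{O(1)}$ coefficients, so there is $q \leq \sqrt L$ with $\|q^k\theta\|$ small for each coefficient $\theta$ of degree $k$. Partition all but a small proportion of $[L]^N$ into boxes of difference $q$ and suitable side $L^{J^{-O(1)}}$. In the coordinates of such a box each polynomial is the sum of an integer polynomial, a small function, and a polynomial of lower degree. After $k$ such steps each is the sum of an integer polynomial of degree at most $k$, a small function, and a constant in $[0,1)$.

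In Mal'cev coordinates of the second kind the $g_i\circ \iota$ and the group laws are polynomials of degree $O(1)$, and the lattices are the integer points. Apply the previous paragraph to the coordinates in the first layer of the filtrations. Then multiply on the right by the lattice elements whose coordinates in that layer are the negatives of the integer polynomials found, and whose other coordinates are zero. This leaves the points of the nilmanifolds unchanged, makes the coordinates in that layer constant up to a small error, and leaves the later coordinates polynomials of degree $O(1)$. Repeat for each of the $n$ layers in turn; earlier layers are not affected.

On each final box all the coordinates are within a small distance of fixed numbers in $[0,1)$. On $[-1,2]^d$ the metric is at most $(2M)^{O(d^{O(1)})}$ times the distance between coordinates \cite[Lemma B.3]{Len}, and the result follows.
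\end{proof}

\begin{proof}[Proof of Proposition \ref{prop.boxes}]
In this proof inner products and norms are averages over $Y:=[L]^N$. There is $\mathcal{D}:Y\to[-1,1]$ such that $\langle u,\mathcal{D}\rangle=\E u(y_0+\dots+y_n)\prod_lb_l$ for every $u$ supported on $Y$, and the quantity to be bounded is $|\langle f,\mathcal{D}\rangle|+O(\eta)$.

The map $\iota(y):=\sum_iy_i((n+1)L)^{i-1}$ is injective on $[(n+1)L]^N$, with values in $[N']$ for $N':=2((n+1)L)^N$. Transfer the average to a cyclic group of order $2^{n+1}N'$, absorb the indicators of the ranges of the variables into the $b_l$, and apply the Cauchy--Schwarz inequality $n+1$ times. This gives
\begin{equation*}
|\langle u,\mathcal{D}\rangle|\leq (2N/\eta)^{O(N)}\|u\circ\iota^{-1}\|_{U^{n+1}[N']}.
\end{equation*}
By the inverse theorem there is then $M=\exp((2N/\eta)^{O(1)})$ such that if $|u|\leq 1$ and $\langle u,\mathcal{D}\rangle\geq\eta$ then $\langle u,\psi\rangle\geq 1/M$ for some $\psi \in \Psi$. Here $\Psi$ is the set of functions $F(g(\iota(y))\Gamma)$ with $F$ real and with dimension, complexity and Lipschitz norm (including the supremum norm) at most $M$.

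We now use separation as in \cite{GowHB} to see that $\mathcal{D}$ is within $\eta$ in $L_1$ of the closed convex hull of $M\Psi$. If it were not, there would be $u$ with $\|u\|_\infty=1$ and $\langle u,\mathcal{D}\rangle>\eta+M\sup_\Psi\langle u,\psi\rangle$, and then $\langle u,\mathcal{D}\rangle>1$, which is impossible. By random sampling, $\mathcal{D}$ is within $O(\eta)$ in $L_1$ of an average of $O(M^4/\eta^2)$ elements of $M\Psi$.

Apply Lemma \ref{lem.nil} to these elements with $\epsilon=\eta/M^2$. Their average varies by at most $\eta$ on each box, so $\mathcal{D}$ is within $O(\eta)$ in $L_1$ of its own average over the boxes. That average is bounded by $1$ and constant on boxes, and the result follows.
\end{proof}

\section{Proof of Theorem \ref{thm.two}}

The main result of this section is Theorem \ref{thm.core}, from which we deduce Theorem \ref{thm.two} at the end. Throughout, $\cA\subset G\setminus\{0\}$ is a set of size $O(1)$ which contains $1$ and $2$ and is closed under negation and inversion.

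There are three parameters. $K\leq D$ are sufficiently large, $D\geq \log\log p$, and $0<\kappa\leq\exp(-D^{C_0})$ for a large absolute constant $C_0$. Bohr sets in hypotheses have rank at most $D$. The number of new frequencies will always be controlled by $K$ alone, while $D$ and $\kappa$ affect only widths. A quantity is \textbf{moderate} if it is at most $\exp(\log^{O(1)}(1/\kappa))$. We assume that $p$ exceeds the moderate quantities that occur, so that moderate positive integers are invertible in $G$.

\subsection{Bohr sets}
A Bohr set $B$ is given by a non-empty set $\Gamma\subset G\setminus\{0\}$ of frequencies, whose size is its rank, and widths $\rho_\gamma \in (0,1]$. We put
\begin{equation*}
|x|_B:=\max_{\gamma\in\Gamma}\|\gamma x/p\|/\rho_\gamma,\qquad B_\delta:=\{x:|x|_B\leq\delta\},\qquad B=B_1,
\end{equation*}
and write $B'\leq B$ if $|x|_B\leq|x|_{B'}$ for all $x$. Dilates $a\cdot B$ and intersections of Bohr sets are Bohr sets. A \textbf{refinement} of $B$ is the result of $O(1)$ operations of the following kinds:
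\begin{itemize}
\item passing to $q\cdot B_\delta$, where $q\in\N$, $q\leq 1/\delta$, and $1/\delta$ is moderate;
\item adding $K^{O(1)}$ frequencies with width $\kappa$;
\item passing to $\bigcap_{a\in\cA}a\cdot B$.
\end{itemize}
Every refinement $B'$ has $B'\leq B$.

By the pigeonhole principle $|B|\geq p\prod_\gamma(\rho_\gamma/2)$, and for $\delta\leq 1$ adding $m$ frequencies of width $\delta$ to $B_\delta$ leaves at least $(\delta/3)^{D+m}|B|$ points. We call $B$ \textbf{regular} if $||B_{1+\delta}|-|B||\leq 100|\Gamma||\delta||B|$ whenever $|\delta|\leq 1/100|\Gamma|$. Bourgain's argument \cite{Bou} (see \cite[\S4.4]{TV}) shows that some $B_\delta$ with $\delta\in[1/2,1]$ is regular. We write $B^\flat$ for a regular $B_\delta$ with $\delta\in[\kappa/2,\kappa]$. If $B$ is regular then
\begin{equation}\label{eqn.reg}
\|\mu_B(\cdot+x)-\mu_B\|_1=O(D|x|_B), \text{ and so } |\wh{\mu_B}(\zeta)|\,\|\zeta x/p\|=O(D|x|_B).
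\end{equation}

A map $\ell$ is \textbf{additive} on $X$ if $\ell(x+y)=\ell(x)+\ell(y)$ whenever $x,y,x+y\in X$. Lift $x$ to the vector $(\{\gamma x/p\}/\rho_\gamma)_\gamma$, with fractional parts in $(-1/2,1/2]$. This lift is additive on $B_{1/4}$ and lies in the lattice of all vectors $((\gamma x/p+m_\gamma)/\rho_\gamma)_\gamma$ with $x,m_\gamma \in \Z$, which maps homomorphically onto $G$. By Hermite's theorem the lattice has a basis whose lengths $\lambda_i$ have product at most $2^{D^2}$ times the covolume. Let $v_i\in G$ be the images of the basis and let $n_i(x)\in\Z$ be the coordinates of the lift of $x$. By Cramer's rule there is $\Delta=2^{O(D^2)}$ with
\begin{equation}\label{eqn.coords}
|v_i|_B\leq\lambda_i,\qquad x=\sum_in_i(x)v_i,\qquad \sum_i|n_i(x)|\lambda_i\leq\Delta|x|_B.
\end{equation}
If $\ell:B\to\T$ is additive then on $B_{1/\Delta}$ it equals $\sum_in_i(x)\ell(v_i)$, which is a real linear combination of the $\{\gamma x/p\}$. Rounding the coefficients to integers gives $\xi\in G$ with
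\begin{equation}\label{eqn.char}
\|\ell(x)-\xi x/p\|\leq D|x|_B\text{ for all }x\in B_{1/\Delta}.
\end{equation}

For a probability measure $\tau$ put $\Spec_\epsilon(\tau):=\{\zeta:|\wh\tau(\zeta)|\geq\epsilon\}$. We need Chang's lemma \cite{Cha}, localised in the manner of Sanders \cite{SanBR}.

\begin{lemma}\label{lem.chang}
Suppose that $\tau$, $\tau_0$ and $\mu$ are probability measures with $\tau\leq R\tau_0$, that $\epsilon\in(0,1]$, that $M>4\epsilon^{-2}\log 3R$ is an integer, and that $\|\wh{\tau_0}-\wh\mu\|_\infty\leq2^{-M}$. Then there are $\phi_1,\dots,\phi_M\in\Spec_\epsilon(\tau)$ such that every element of $\Spec_\epsilon(\tau)$ is the sum of a $\{0,\pm1\}$-combination of them and some $\zeta$ with $|\wh\mu(\zeta)|>2^{-M}$.
\end{lemma}
\begin{proof}
Choose $\phi_1,\phi_2,\dots\in\Spec_\epsilon(\tau)$ greedily so that $|\wh\mu|\leq2^{-M}$ at all their non-trivial $\{0,\pm1\}$-combinations. If this stops before $M$ have been chosen, pad with zeros and we are done. Otherwise let $\Pi(x):=\prod_{l\leq M}(1+\frac\epsilon2\mathrm{Re}\,c_le(\phi_lx/p))$, where $|c_l|=1$ and $c_l\wh\tau(-\phi_l)\geq\epsilon$. Expanding gives $\int\Pi\dd\tau_0\leq3$. Since $\log(1+x)\geq x-x^2$ for $|x|\leq1/2$, Jensen's inequality gives $\int\Pi\dd\tau\geq\exp(M\epsilon^2/4)>3R$, a contradiction.
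\end{proof}

\subsection{Equidistribution}
A \textbf{form} is a function $\beta:G\times G\to\T$. It is bilinear on $X\times Y$ if it is additive there in each variable, and bilinear on $X$ if it is so on $X \times X$. The cut norm of $h$ on $X\times Y$ is the supremum of $|\E_{x\in X,y\in Y}g(x)g'(y)h(x,y)|$ over $1$-bounded $g$ and $g'$. The next lemma makes a tuple of forms equidistributed without increasing any rank. The first half of its proof follows Green and Tao \cite[\S4]{GTr4}.

\begin{lemma}\label{lem.weyl}
Suppose that $\beta$ is a tuple of $c=O(K)$ forms bilinear on a product $X\times Y$ of Bohr sets, and that $R\geq2$ is moderate. Then there are $q\in\N$ and $\delta$, with $q\leq1/\delta$ and $1/\delta$ moderate, and a subgroup $\Lambda\leq\Z^c$ such that the following holds on $q\cdot X_\delta\times q\cdot Y_\delta$ for all integer vectors $\lambda\in[-R,R]^c$. If $\lambda\in\Lambda$ then $\|\lambda\cdot\beta\|\leq1/R$ everywhere, and if $\lambda\notin\Lambda$ then $e(\lambda\cdot\beta)$ has cut norm at most $1/R$.
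\end{lemma}
\begin{proof}
We may assume bilinearity on $X_3\times Y_3$. Suppose that $e(\gamma)$ has cut norm above $1/R$ on $X\times Y$, where $\gamma=\lambda\cdot\beta$. Put $\sigma:=36^{-D}/R$, and take $v_i,\lambda_i$ for $X$ and $v_j',\lambda_j'$ for $Y$ as in (\ref{eqn.coords}). Extend $g$ and $g'$ by zero and average over the progressions $x+nv_i$ and $y+n'v_j'$ with $x \in X_2$ and $y \in Y_2$. If $\lambda_i,\lambda_j'\leq 1$, this shows that $e(nn'\gamma(v_i,v_j'))$ has cut norm at least $\sigma$ on $[\lfloor1/\lambda_i\rfloor]\times[\lfloor1/\lambda_j'\rfloor]$.

Suppose that $\lambda_i,\lambda_j'\leq\sigma^{C}$ for a large constant $C$. By the Cauchy--Schwarz inequality $\|n'\gamma(v_i,v_j')\|\leq\sigma^{-O(1)}\lambda_i$ for a proportion $\sigma^{O(1)}$ of the $n'\leq1/\lambda_j'$. Vinogradov's lemma \cite[Lemma 3.2]{GTnil} then gives $q_{ij}\leq\sigma^{-O(1)}$ with $\|q_{ij}\gamma(v_i,v_j')\|\leq\sigma^{-O(1)}\lambda_i\lambda_j'$. Let $q$ be the product of the $q_{ij}$. If $\delta\leq\sigma^C/3q\Delta$ then (\ref{eqn.coords}) gives
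\begin{equation*}
\|\gamma(qx,qy)\|\leq q^2\sigma^{-O(1)}\Delta^2\delta^2\text{ for all }x\in X_\delta,\ y\in Y_\delta.
\end{equation*}
Choose $1/\delta$ moderate so that this is at most $(CcR)^{-c-1}$, and pass to $q\cdot X_\delta\times q\cdot Y_\delta$.

Start with $\Lambda=\{0\}$. As long as some $\lambda\in[-R,R]^c\setminus\Lambda$ violates the conclusion, carry out the above and add $\lambda$ to the generators of $\Lambda$. The generators have distinct subset sums, so their number $m$ has $2^m\leq(2mR+1)^c$, and the total loss is moderate.

Finally take a shortest representation of $\lambda\in\Lambda\cap[-R,R]^c$ as a signed sum of generators. By Steinitz's lemma its terms can be ordered so that the partial sums have coordinates $O(cR)$. These sums are distinct, so there are at most $(CcR)^c$ terms, and $\|\lambda\cdot\beta\|\leq1/R$.
\end{proof}

An $R$-Lipschitz function $F:\T^c\to[-1,1]$ is within $1/4R$ of a Fej\'er mean of degree $(cR)^{O(1)}$, and integration over the annihilator $H$ of $\Lambda$ picks out the coefficients in $\Lambda$. Hence, by applying Lemma \ref{lem.weyl} with a larger moderate parameter, we may arrange that
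\begin{equation}\label{eqn.cut}
F(\beta(x,y))-\int_HF\text{ has cut norm at most }1/R\text{ for all such }F.
\end{equation}

\begin{lemma}\label{lem.equi}
Suppose that $\beta$ is a tuple of $c\leq K$ forms bilinear on a Bohr set $B^0$, and that $R$ is moderate. Put
\begin{equation*}
S(x,y):=\beta(\tfrac x2,\tfrac y2)+\beta(\tfrac y2,\tfrac x2),\quad J(x,y):=\beta(\tfrac x2,\tfrac y2)-\beta(\tfrac y2,\tfrac x2),\quad Q(x):=S(x,x).
\end{equation*}
Then there are a regular refinement $B=q\cdot B^0_\delta$ with $B_{10}\leq2\cdot B^0_{1/2}$, and closed subgroups $H,H'\leq\T^c$, such that every $R$-Lipschitz $F:\T^c\to[-1,1]$ has the following properties.
\begin{enumerate}[label=(\roman*)]
\item If $W\leq B$ is regular, has rank at most $\log R$, and has $|W|\geq|B|/R$, then
\begin{equation*}
\Big|\E_{y\in W}\Big(F(Q(y_0+y)-Q(y_1))-\int_HF\Big)e(\zeta y/p)\Big|\leq\frac1R\text{ for all }y_0,y_1\in B_5,\ \zeta\in G.
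\end{equation*}
\item For all $1$-bounded $g_1$, $g_2$ and $g_3$,
\begin{equation*}
\Big|\E_{x,y\in B}g_1(x)g_2(y)g_3(x+y)\Big(F(J(x,y))-\int_{H'}F\Big)\Big|\leq\frac1R.
\end{equation*}
\end{enumerate}
\end{lemma}
\begin{proof}
Apply Lemma \ref{lem.weyl} to $(S,J)$ with $X=Y=2\cdot B^0_{1/2}$ and a much larger moderate parameter $R'$, to get $B^*\times B^*$ and $\Lambda$. Let $B=B^*_\delta$ be regular with $\delta\in[1/20,1/10]$. Let $H$ and $H'$ annihilate $\{\lambda:(\lambda,0)\in\Lambda\}$ and $\{\lambda:(0,\lambda)\in\Lambda\}$ respectively. As for (\ref{eqn.cut}), it is enough to show that each character $\lambda$ outside these groups makes a contribution which can be made as small as we need by increasing $R'$.

For (i) replace $y$ by $y+x+x'$ with $x,x'\in W_\sigma$. The phase is then a function of $x$, plus a function of $x'$, plus $\lambda\cdot S(2x,x')$. The contribution is therefore $O(\sigma\log R)+|B^*|^2/R'|W_\sigma|^2$, and we choose first $\sigma$ and then $R'$.

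For (ii) take $g_1$ and $g_3$ to be supported on $B$ and $B_2$. By the Cauchy--Schwarz inequality the square of the contribution is at most
\begin{equation*}
|B|^{-3}\sum_{y \in G}\sum_{x,x'}g_1(x)\overline{g_1(x')}g_3(x+y)\overline{g_3(x'+y)}e(\lambda\cdot(J(x,y)-J(x',y))).
\end{equation*}
For fixed $z:=x+x'+y\in B_3$ the summand is a function of $x$, times a function of $x'$, times $e(-\lambda\cdot J(2x,x'))$. So this is at most $2^{O(D)}/R'$.
\end{proof}

\subsection{Weights}
We use soft cutoffs in place of level sets. For $L\geq2$ and $z \in \T^c$ put $k_L(z):=\exp(-L\|z\|)$. Its Fourier coefficients are positive and sum to $1$, and the constant one is at least $L^{-c}$. In particular
\begin{equation}\label{eqn.pos}
\int k_L\dd\sigma\geq L^{-c}\text{ for every probability measure }\sigma\text{ on }\T^c\text{ with }\wh\sigma\geq0.
\end{equation}

A \textbf{weight} of \textbf{slope} $L$ in $O(1)$ variables $y_i$ is a function $\omega=F((\beta(y_i,y_j)),(\xi y_i/p))$, where $\beta$ runs over a list of forms, $\xi$ runs over a list of residues which we call the characters of $\omega$, and $F$ is a $(0,1]$-valued function on a torus with $\log F$ being $L$-Lipschitz. Its \textbf{mass} on a set is its mean there. An \textbf{atom} is a translate $x+W$ of a regular Bohr set together with a weight $\omega(y)$ whose forms are bilinear on $W_2$. The density of $f$ on the atom is $\E_{y\in W}\omega(y)f(x+y)/\E_{y\in W}\omega(y)$.

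The \textbf{twists} of $\beta$ are the forms $\beta(ax,a'y)$ and $\beta(ay,a'x)$ with $a,a'\in\cA^{O(1)}$. They arise from the following operation, which we call \textbf{substitution}. Suppose that $\omega$ has $O(K)$ forms and characters and slope $L\leq e^{O(K)}$. Replace each $y_i$ by a base point plus a linear combination of new variables with coefficients in $\cA^{O(1)}$. Suppose that each term $\beta(y_i,y_j)$ on which $\omega$ depends is bilinear on some $X\times Y$, with the base points in $X_{1/2}\times Y_{1/2}$ and the multiples of the new variables in $X_\kappa\times Y_\kappa$. Expand, and apply (\ref{eqn.char}) to the cross terms. Up to a factor $1+O(\sqrt\kappa)$ the result is a weight in the new variables, with slope $O(KL)$ and $O(K)$ characters, whose forms are twists of the old ones. These forms do not depend on the base points.

\subsection{The linear step}
The next proposition replaces two functions by their densities on atoms. We shall use it three times. Note that the number $M$ of new frequencies does not depend on $K$.

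\begin{proposition}\label{prop.lin}
Suppose that $\beta$ is a tuple of $c\leq K$ forms bilinear on a Bohr set $B^0$, and let $Q$ be as in Lemma \ref{lem.equi}. Then there is a regular refinement $B$ of $B^0$ such that the following holds with $B':=B^\flat$ and $B'':=(B')^\flat$.

Let $\omega(u,v)$ be a weight with forms $\beta$, characters $\xi\in G^m$ where $m\leq K$, and slope $L\in[2,e^K]$. Let $f_1,f_2,f_3:G\to[0,1]$, and let $\Phi(x_1,x_3)$ be a combination of $1$, $x_1$, $x_3$ and $x_1x_3$ with coefficients in $[-5,5]$. Let $\eta\in[1/K,1/2]$ and $\varrho\in[e^{-K},1/2]$, and suppose that
\begin{equation}\label{eqn.hyp}
\E_{u\in B,v\in B'}\omega(u,v)\big(f_2(v)(\Phi(f_1(u),f_3(u+v))-\eta)-\varrho\big)\geq e^{-K}.
\end{equation}
Put $M:=\lceil C_1\eta^{-2}\log(1/\varrho)\rceil$ for a large absolute constant $C_1$, and put $L_1:=K^3L$, $L_2:=K^{10}L$ and $L_3:=2^MK^{20}L$. Then for a proportion $\exp(-O(K^2))$ of the $(z,u,v)$ with $z=(z_1,\dots,z_5)\in(\T^c)^3\times(\T^m)^2$, $u\in B$ and $v\in B'$, there is $\phi\in G^M$ with the following properties, where $y_1:=u$ and $y_3:=u+v$.
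\begin{enumerate}[label=(\roman*)]
\item For each $l\in[M]$,
\begin{equation*}
\Big|\E_{y\in B'}f_2(y)k_{L_1}(Q(y)-z_2)k_{L_2}(\xi y/p-z_5)e(\phi_ly/p)\Big|\geq\exp(-O(K^2)).
\end{equation*}
\item For $i\in\{1,3\}$ the measure
\begin{equation*}
k_{L_1}(Q(y_i+y)-z_i)\,k_{L_3}(\xi y/p,\phi y/p)\,\mu_{B''}\ast\mu_{B''}(y)
\end{equation*}
has total mass at least $\exp(-O(K^6))$, and the normalised means $\delta_i$ of $f_i(y_i+y)$ for these measures satisfy $\Phi(\delta_1,\delta_3)>0$.
\item For $i\in\{1,3\}$, $f_i$ has density at least $\delta_i-1/K$ on an atom whose Bohr set is a refinement of $B''$ and whose weight has forms $\beta(\frac x2,\frac y2)$, $c$ characters, slope $O(L_1)$ and mass $\Omega(L_1^{-c})$.
\end{enumerate}
\end{proposition}
\begin{proof}
Take $B$ from Lemma \ref{lem.equi} with $\log R:=\log^2(1/\kappa)$. Since $M=O(K^3)$, part (i) of that lemma applies to every regular Bohr set below. Let $\epsilon$ be a small constant multiple of $\eta$, and call a quantity negligible if it is at most $\exp(-K^3+O(K^2))$.

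\emph{Step 1: reduction to a product weight.} We have $\beta(u,u)=2Q(u)$, while $\beta(u,v)$ and $\beta(v,u)$ are $Q(u+v)-Q(u)-Q(v)\pm2J(u,v)$. Hence $\omega=F(\theta,J(u,v))$ where $\log F$ is $O(L)$-Lipschitz and
\begin{equation*}
\theta:=(Q(u),Q(v),Q(u+v),\xi u/p,\xi v/p).
\end{equation*}
Let $k(z):=k_{L_1}(z_1,z_2,z_3)k_{2L_1}(z_4)k_{L_2}(z_5)$, so that $\int k\geq\exp(-O(K^2))$. Since $\lambda\int_\T e^{-\lambda\|t\|}\dd t$ increases with $\lambda$, we have
\begin{equation*}
\int F(z,J(u,v))k(\theta-z)\dd z=(1+O(K^{-2}))\,\omega(u,v)\int k.
\end{equation*}
Insert this in (\ref{eqn.hyp}); the multiplicative error is absorbed by halving $\eta$ and $\varrho$. For fixed $z$ everything except $F(z,J(u,v))$ is a sum of $O(1)$ products of bounded functions of $u$, $v$ and $u+v$. So by Lemma \ref{lem.equi}(ii) we may replace $F(z,J(u,v))$ by a number in $(0,1]$ depending only on $z$, at a cost $O(|B|/R|B'|)$. It follows that a proportion $\exp(-O(K^2))$ of $z$ satisfy
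\begin{equation}\label{eqn.prod}
\E_{u\in B,v\in B'}k(\theta-z)\big(f_2(v)(\Phi(f_1(u),f_3(u+v))-\eta/2)-\varrho/2\big)\geq\exp(-O(K^2)).
\end{equation}

Fix such a $z$. Put $\nu_i(y):=k_{L_1}(Q(y)-z_i)/\int_Hk_{L_1}(\cdot-z_i)$ for $i\leq3$, and
\begin{equation*}
s_1(y):=1_B(y)k_{L_1}(\xi y/p-z_4),\quad s_3(y):=1_B(y)k_{L_1}(\xi y/p-z_4-z_5),\quad N:=\sum_ys_1(y)^2.
\end{equation*}
Let $\mu$, $\tau_0$ and $\tau$ be the probability measures proportional to $1_{B'}(v)k_{L_2}(\xi v/p-z_5)$, to $\nu_2\mu$ and to $f_2\nu_2\mu$ respectively. By (\ref{eqn.prod}) and Lemma \ref{lem.equi}(i), $N/|B|$ and all these normalising means are at least $\exp(-O(K^2))$. Since the Fourier coefficients of each $k_L$ sum to $1$, the same lemma gives
\begin{equation}\label{eqn.unif}
\|\wh{\tau_0}-\wh\mu\|_\infty,\ \frac{\|((\nu_i-1)1_B)^\wedge\|_\infty}{|B|},\ \frac{\|((\nu_i-1)s_i^j)^\wedge\|_\infty}{|B|}\leq\frac{\exp(O(K^2))}R
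\end{equation}
for $i\in\{1,3\}$ and $j\in\{1,2\}$.

Outside a set of $v$ of negligible measure for both $\tau_0$ and $\tau$ we have $\|\xi v/p-z_5\|\leq\epsilon/L_1$. Then $s_3(u+v)=(1+O(\epsilon))s_1(u)$ for all but $O(D\kappa|B|)$ values of $u$. In particular $\sum s_3^2=O(N)$. Replace one factor $s_1(u)$ by $s_3(u+v)$, and then use (\ref{eqn.unif}) and Parseval's theorem to replace $\nu_1$ and $\nu_3$ by $1$. This gives
\begin{equation}\label{eqn.norm}
\sum_{u,v}\sigma(v)s_1(u)^2\nu_1(u)\nu_3(u+v)=(1+O(\epsilon))N\text{ for }\sigma\in\{\tau_0,\tau\}.
\end{equation}
Hence (\ref{eqn.prod}) shows that $\int f_2\dd\tau_0=\Omega(\varrho)$, so that $\tau\leq O(1/\varrho)\tau_0$, and that
\begin{equation}\label{eqn.mean}
\sum_{u,v}\tau(v)s_1(u)^2\nu_1(u)\nu_3(u+v)\Phi(f_1(u),f_3(u+v))\geq\eta N/3.
\end{equation}

\emph{Step 2: the new frequencies.} Lemma \ref{lem.chang} gives $\phi_1,\dots,\phi_M\in\Spec_\epsilon(\tau)$, and these satisfy (i). Let $\pi$ be the symmetric probability measure proportional to $k_{L_3}(\xi y/p,\phi y/p)\mu_{B''}\ast\mu_{B''}(y)$. By (\ref{eqn.pos}) its normalising constant is at least $\exp(-O(K^6))$, so outside a set of negligible $\pi$-measure
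\begin{equation*}
\|(\xi y/p,\phi y/p)\|\leq\epsilon2^{-M}/L_2.
\end{equation*}
For such $y$ we have $\|\mu(\cdot+y)-\mu\|_1=O(\epsilon2^{-M})$, and so $|1-e(\zeta y/p)|=O(\epsilon)$ whenever $|\wh\mu(\zeta)|>2^{-M}$. Therefore $\wh\pi=1-O(\epsilon)$ on $\Spec_\epsilon(\tau)$. By Lemma \ref{lem.equi}(i), $\nu_i\ast\pi$ differs negligibly from $1$ on $B_2$, which gives the bound on the masses in (ii).

\emph{Step 3: a restriction estimate.} This is the Tomas--Stein argument; compare \cite[\S2]{Pre}. Let $\mathcal{S}:=\Spec_{\exp(-K^3)}(\tau)$, so that $|\mathcal{S}|\leq\exp(O(K^3))p/|B'|$. For $i\in\{1,3\}$ and $g_i\in\{1,f_i\}$ put $G_i:=g_i\nu_is_i$, and define $h_i$ by $\wh{h_i}=1_{\mathcal{S}}\wh{G_i}$. By (\ref{eqn.unif}),
\begin{equation*}
\sum_{y \in B}\nu_i|h_i|^2\leq\|h_i\|_2^2+\frac{\exp(O(K^2))|B|}R\cdot\frac{|\mathcal{S}|}p\|h_i\|_2^2\leq2\|h_i\|_2^2.
\end{equation*}
Hence $\|h_i\|_2^4=|\sum G_i\overline{h_i}|^2\leq2\|h_i\|_2^2\sum\nu_is_i^2$, and so $\|h_i\|_2^2=O(N)$.

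\emph{Step 4: smoothing.} The multiplier $|\wh\tau|(1-\wh\pi^2)$ is $O(\epsilon)$ everywhere and at most $\exp(-K^3)$ off $\mathcal{S}$, while $\|G_i\|_2^2\leq\exp(O(K^2))N$. So by Step 3 and Parseval's theorem
\begin{equation*}
\sum_{u,v}\tau(v)G_1(u)G_3(u+v)=\sum_{u,v}\tau(v)\,G_1\ast\pi(u)\,G_3\ast\pi(u+v)+O(\epsilon N).
\end{equation*}
Outside a negligible set $s_1(u-y)s_3(u+v-y')=(1+O(\epsilon))s_1(u)^2$, when $v$, $y$ and $y'$ are drawn from $\tau$, $\pi$ and $\pi$. With (\ref{eqn.norm}) this gives
\begin{equation*}
\sum_{u,v}\tau(v)s_1(u)^2\Big((g_1\nu_1)(u)(g_3\nu_3)(u+v)-\frac{(g_1\nu_1)\ast\pi}{\nu_1\ast\pi}(u)\frac{(g_3\nu_3)\ast\pi}{\nu_3\ast\pi}(u+v)\Big)=O(\epsilon N).
\end{equation*}
When $g_i=f_i$ these ratios are the $\delta_i$. Applying this to each monomial of $\Phi$ in (\ref{eqn.mean}), the mean of $\Phi(\delta_1,\delta_3)$ for the measure $\tau(v)s_1(u)^2/N$ is at least $\eta/4$. That measure is at most $\exp(O(K^2))\mu_{B\times B'}$, and (ii) follows.

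\emph{Step 5: the atom.} Add $\xi$ and $\phi$ to $B''_\kappa$ with width $\kappa$, and scale by a factor in $[1/2,1]$ to get a regular $W$. Then $\|\pi\ast\mu_W-\pi\|_1$ is negligible, so there is $y_0\in B_3$ with $(f_i\nu_i)\ast\mu_W(y_0)\geq\delta_i-1/2K$. Also $\nu_i\ast\mu_W(y_0)$ differs negligibly from $1$. For any $y'\in B_5$ the triangle inequality, Lemma \ref{lem.equi}(i) and (\ref{eqn.pos}) give
\begin{equation*}
\E_{y\in B}\nu_i(y)\geq\nu_i(y')\E_{y\in B}k_{L_1}(Q(y)-Q(y'))\geq\nu_i(y')(L_1^{-c}-1/R),
\end{equation*}
so $\nu_i\leq2L_1^c$ on $B_5$. Now take $\min\{1,\nu_i(y_0+y)/2L_1^c\}$, expand $Q(y_0+y)$, and use (\ref{eqn.char}) to replace $2S(y_0,y)$ by characters. This is the weight required for (iii).
\end{proof}

\subsection{Linearising frequencies}
The next proposition is a local form of the argument of Gowers \cite{Gow} and Green and Tao \cite{GTu3,GTr4}, combined with Sanders's proof of the Bogolyubov--Ruzsa lemma \cite{SanBR}. We need a version in which neither the density of $T$ nor the number of new frequencies depends on $D$, and this is the reason for the many scales.

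\begin{proposition}\label{prop.frei}
Suppose that $B$ is regular, $E\subset B^\flat$ has density at least $e^{-K}$, $M\leq K$, $g$ and $g'$ are $1$-bounded, and $\phi:E\to G^M$ has
\begin{equation*}
\Big|\E_{y\in B}g(y)g'(y+h)e(\phi_l(h)y/p)\Big|\geq e^{-K}\text{ for all }h\in E,\ l\in[M].
\end{equation*}
Then there are a regular refinement $W$ of $B^\flat$, a set $T\subset W$ of density $\exp(-K^{O(1)})$, a point $h_0$ with $h_0+T\subset E$, a vector $\zeta\in G^M$, and forms $\beta_1,\dots,\beta_M$ bilinear on $W_2\times B_{1/4}$, such that
\begin{equation*}
\|\phi_l(h_0+t)y/p-\zeta_ly/p-\beta_l(t,y)\|\leq\exp(D^{O(1)})|y|_B\text{ for all }t\in T,\ y\in G,\ l \in [M].
\end{equation*}
The exponents here do not depend on $\kappa$.
\end{proposition}
\begin{proof}
Put $B^1:=B^\flat$ and $B^{i+1}:=(B^i)^\flat$. Distances in $G^M$ refer to the norm $|\xi|^*:=\max_l\max_{y\neq0}\|\xi_ly/p\|/|y|_B$. In Steps 1--4, \emph{dense} means of density at least $\exp(-O(K^2))$ and \emph{few} means at most $\exp(O(K^2))$.

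\emph{Step 1: approximate additivity.} Multiply the hypotheses over $l$ to get an average over $y\in B^M$, and average over $h$ with suitable phases. Replace $h$ by $s+t$ with $s\in B^1$ and $t\in B^2$, and each $y_l$ by $y_l-s$. The factors $g$ are now independent of $t$ and the factors $g'$ are independent of $s$, so two applications of the Cauchy--Schwarz inequality remove them. Hence for a dense set of $(s,s',t,t')$ all four sums lie in $E$ and
\begin{equation*}
\big|\wh{\mu_{B^M}}\big(\phi(s+t)-\phi(s+t')-\phi(s'+t)+\phi(s'+t')\big)\big|\geq\exp(-O(K^2)).
\end{equation*}
Fix $s'$ and $t'$, and put $\chi(s):=\phi(s+t')-\phi(s'+t')$ and $\psi(t):=\phi(s'+t)$. By (\ref{eqn.reg}) there is a dense bipartite graph on $B^1\times B^2$ on whose edges $|\phi(s+t)-\chi(s)-\psi(t)|^*\leq r_0:=D\exp(O(K^2))$.

\emph{Step 2: paths.} By \cite[Corollary 6.20]{TV} there are dense $S\subset B^1$ and $T_0\subset B^2$ such that each $s\in S$ is joined to each $t\in T_0$ by $\exp(-O(K^2))|B^1||B^2|$ paths of length three. By averaging, some $T_1:=T_0\cap(t_0+B^3)$ is dense in $t_0+B^3$.

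Fix $x$, and suppose that $s+t=x$ with $s\in S$ and $t\in T_1$. If $h_1,h_2,h_3$ are the sums of the ends of the edges on a path from $s$ to $t$, then $h_1-h_2+h_3=x$ and $\phi(h_1)-\phi(h_2)+\phi(h_3)$ is within $3r_0$ of $\chi(s)+\psi(t)$. Given $s$ and $t$, different paths give different triples. There are at most $4|B^1||B^2|$ triples in all, since $h_2\in B^1+B^2$ and $h_3-h_2\in t_0+B^3+B^2$. Hence the values $\chi(s)+\psi(t)$ with $s+t=x$ are covered by few balls of radius $6r_0$.

\emph{Step 3: longer sums.} An \textbf{error} of a subset of $T_1$ is a value of $\sum_{i\leq6}(\psi(t_i)-\psi(t_i'))$ with all the arguments in that subset and $\sum_i(t_i-t_i')=0$. By the pigeonhole principle there is $r_1\in[r_0,O(r_0M\log p)]$ such that the ball $U$ of radius $r_1$ in $G^M$ at most doubles in size when its radius is increased by $6r_0$. We claim that the errors of $T_1$ are covered by few balls of radius $8r_1$.

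In $G\times G^M$ let $\wt T$ be the graph of $\psi$ over $T_1$, and let $\wt S:=\{(s,\chi(s)+u):s\in S,u\in U\}$. By Step 2, $|\wt S+\wt T|\leq\exp(O(K^2))|\wt S|$. Pl\"unnecke's theorem \cite[\S6.5]{TV} says that if $|X+Y|\leq R|X|$ then some non-empty $X'\subset X$ has $|X'+6Y|\leq R^6|X'|$. Applying it repeatedly to what remains of $\wt S$, we get $\Xi\subset\wt S$ with $|\Xi|\geq|\wt S|/2$ and $|\Xi+6\wt T|\leq\exp(O(K^2))|S||U|$.

Let $S'$ be the set of $s$ over which $\Xi$ has at least $|U|/4$ points, so $|S'|\geq|S|/4$. For each $x$ let $R_x$ be a maximal set of values $\chi(s)+\sum_{i\leq6}\psi(t_i)$, with $s\in S'$, $t_i\in T_1$ and $s+\sum_it_i=x$, which are more than $2r_1$ apart. Each accounts for $|U|/4$ different points of $\Xi+6\wt T$, so $\sum_x|R_x|\leq\exp(O(K^2))|S'|$. In particular $R_x$ has few elements for all but $|S'|/2$ values of $x$; call such $x$ light.

Taking $x=s+\sum_it_i$ with $s\in S'$, every error is within $4r_1$ of $R_x-R_x$ for at least $|S'|/2$ light $x$. Errors more than $8r_1$ apart use different elements of $R_x-R_x$, and $\sum_{x\text{ light}}|R_x|^2\leq\exp(O(K^2))|S'|$. The claim follows.

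\emph{Step 4: removing large errors.} Let $B_\delta$ be regular with $\delta\in[1/2,1]/(800Mr_1)$, and let $y$ be uniform on $B_\delta^M$. If $\xi$ is the centre of one of the balls from Step 3 and $|\xi|^*$ exceeds a large multiple of $D/\delta$, then $|\E e(\xi\cdot y/p)|\leq1/4$ by (\ref{eqn.reg}). So $\|\xi\cdot y/p\|\geq1/10$ with probability at least $1/4$. Hence there are $O(K^2)$ points $y$ such that each such centre has this property for one of them.

Pass to a dense $T_2\subset T_1$ on which, for each of these $y$, $\psi(t)\cdot y/p$ lies in an arc of length $1/100$. The centre of a ball containing an error of $T_2$ then has $\|\xi\cdot y/p\|\leq7/100$ for all of them. So every error of $T_2$ has norm at most $r_2:=O(DMr_1)\leq\exp(D^{O(1)})$.

\emph{Step 5: a Bohr set in $2T_2-2T_2$.} Let $\sigma$ be the density of $T_2$ in $t_0+B^3$, and let $T_3\subset T_2$ have density at least $\sigma/2$ in a translate of $B^4$ containing it. Then $|T_3+B^5|\leq4|T_3|/\sigma$ and $|T_2+T_3|\leq2|T_2|/\sigma$. The function $f:=\mu_{T_3}\ast\mu_{T_2}\ast1_{-T_2-T_3}$ is supported on $2T_2-2T_2$, and has $f(0)=1$ and $\E_\zeta|\wh f(\zeta)|\leq2/\sigma$.

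Given these two sumset bounds, Croot--Sisask almost-periodicity in the form of \cite[Theorem 5.1]{SS} provides, for any $k$, a set $X\subset B^5$ of density $\exp(-O(k^2\log^2(4/\sigma)))$ such that $\|f(\cdot+x)-f\|_\infty\leq1/4$ for all $x\in kX-kX$. Take $k:=\lceil\log_2(100/\sigma)\rceil$, and let $f'$ be $f$ convolved with $k$ copies of $\mu_X\ast\mu_{-X}$. Then $\|f'-f\|_\infty\leq1/4$ and
\begin{equation*}
|f'(t)-f'(0)|\leq\frac2\sigma\Big(2\cdot4^{-k}+\max_{\zeta\in\Spec_{1/2}(\mu_X)}|1-e(\zeta t/p)|\Big).
\end{equation*}
Apply Lemma \ref{lem.chang} with $\tau=\mu_X$ and $\tau_0=\mu=\mu_{B^5}$, and let $W^0$ be $B^5_\kappa$ with the resulting $K^{O(1)}$ frequencies added with width $\kappa$. By (\ref{eqn.reg}) the right hand side is less than $1/4$ on $W^0$. So $f>0$ there, and $W^0\subset2T_2-2T_2$.

\emph{Step 6: exact bilinearity.} Choose a representation $t=t_1+t_2-t_3-t_4$ in $T_2$ for each $t\in W^0$, and put $\Psi(t):=\psi(t_1)+\psi(t_2)-\psi(t_3)-\psi(t_4)$. By Step 4, $\Psi$ is additive on $W^0$ up to errors of norm $r_2$. Similarly $\psi(t)-\psi(t_*)$ is within $r_2$ of $\Psi(t-t_*)$ whenever $t,t_*\in T_2$ and $t-t_*\in W^0$.

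We use the following fact. If $u:\{-N,\dots,N\}\to\T$ is additive up to errors $\epsilon\leq1/10$, then $\|u(n)-n\theta\|=O(\epsilon)$ for some $\theta$. To see this, lift $u$ on $\{0,\dots,N\}$ to $\R$ so that $|u(n+1)-u(n)-u(1)|\leq\epsilon$. By induction on $n$ the lift is additive up to $\epsilon$, since the defect $u(m+n)-u(m)-u(n)$ is always within $\epsilon$ of an integer and moves by at most $2\epsilon$ at a time. Subtract a linear function so that $u(N)=0$, and let $n$ maximise $|u(n)|$. Considering $u(2n)$ or $u(2N-2n)$ gives $|u(n)|\leq3\epsilon$. Negative $n$ follow by additivity.

Take coordinates $v_i,\lambda_i,n_i$ for $W^0$ and $v_j',\lambda_j',n_j'$ for $B$ as in (\ref{eqn.coords}). By the fact (or trivially, if $r_2\lambda_j'>1/10$) there are $\theta_{lij}$ with $\|\Psi_l(nv_i)v_j'/p-n\theta_{lij}\|=O(r_2\lambda_j')$ for $|n|\leq1/\lambda_i$. Put $W:=(W^0)^\flat$ and
\begin{equation*}
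\beta_l(t,y):=\sum_{i,j}n_i(t)n_j'(y)\theta_{lij}.
\end{equation*}
For $t\in W$, $\Psi(t)$ is within $D^{O(1)}r_2$ of $\sum_i\Psi(n_i(t)v_i)$, so by (\ref{eqn.coords})
\begin{equation*}
\|\Psi_l(t)y/p-\beta_l(t,y)\|\leq\exp(D^{O(1)})|y|_B.
\end{equation*}
Finally choose $t_1$ so that $T:=(T_2-t_1)\cap W$ has density at least $\sigma/2$, and fix $t_*\in T$. The result follows with $h_0:=s'+t_1$ and $\zeta:=\psi(t_1+t_*)-\Psi(t_*)$.
\end{proof}

\subsection{The iteration}
We can now turn to the main result of the section. Each colour is allowed its own coefficients, which will let us deal with all systems of two equations at once.

\begin{theorem}\label{thm.core}
Suppose that $A_1,\dots,A_r$ cover $G\setminus\{0\}$, and that for each $j$ there are distinct non-zero $a_j,b_j\in G$ such that $A_j$ contains no quadruple $d,x,x+a_jd,x+b_jd$. Suppose also that the $a_j$ and $b_j$ take at most five values between them. Then $p\leq\exp((2r)^{O(1)})$.
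\end{theorem}

Let $\cA$ consist of $\pm1$, $\pm2$, the $\pm a_j$, $\pm b_j$ and $\pm(a_j-b_j)$, and their inverses, and put $\eta:=10^{-5}r^{-7}$. A \textbf{stage} consists of a Bohr set $Z$, a non-empty set $\cB$ of forms bilinear on $Z$, a number $L\geq3$, and numbers $\alpha_1,\dots,\alpha_r$. For each $j$ we require that either $\alpha_j=0$, or else $\alpha_j\geq1/2r$ is the density of $A_j$ on a specified atom. The Bohr set $W$ of this atom must have $Z\leq W$, and its weight must have forms in $\cB$, slope $L$, $O(|\cB|)$ characters and mass at least $L^{-O(|\cB|)}$. These implied constants are absolute.

\begin{lemma}[Iteration lemma]\label{lem.it}
Suppose that we are given a stage, and let $\rho$ be the least width of $Z$. Put $K:=C_2(r^7+|\cB|\log L)$, let $D$ be $K+\log\log p$ plus the largest rank of a Bohr set in the stage, and put $\kappa:=\exp(-D^{C_3})$, where $C_2$ and $C_3$ are large absolute constants. Then either $\log p\leq(D+\log(1/\rho))^{O(1)}$, or there is a new stage in which
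\begin{enumerate}[label=(\roman*)]
\item $\sum_j\alpha_j$ has increased by at least $\eta/2$;
\item the Bohr set is a refinement of $Z$, whose rank is at least that of any new atom;
\item the forms are twists of those in $\cB$ and of $r^{O(1)}$ others;
\item $\log L$ has increased by at most $r^{O(1)}+O(\log K)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We assume that the first conclusion fails. The earlier results will be applied with $K^{O(1)}$ and $D^{O(1)}$ in place of $K$ and $D$. None of these exponents depends on $\kappa$, so $C_3$ can be chosen last.

\emph{Step 1: measures for $x$ and $d$.} Take a refinement $X$ of $Z$ whose dilates by $\cA^{O(1)}$ are all $\leq Z_\kappa$, and a refinement $Y$ of $X$ with $a\cdot Y\leq X_\kappa$ for all $a\in\cA$. Put
\begin{equation*}
\gamma(x,d):=(\beta(x,ad),\beta(ad,x))_{\beta\in\cB,a\in\cA}\quad\text{and}\quad\gamma'(d,d'):=(\beta(ad,a'd'))_{\beta\in\cB,a,a'\in\cA},
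\end{equation*}
and $L':=K^{10}L$ and $L'':=K^{20}L$. Apply (\ref{eqn.cut}) to $\gamma$ with a moderate $R$ to be chosen, replace $X$ and $Y$ by the resulting sets, and scale $X$ by a factor in $[1/2,1]$ to make it regular. We still have $a\cdot Y\leq X_{2\kappa}$. Put
\begin{equation*}
w(x,d):=k_{L'}(\gamma(x,d))\Big/\int_Hk_{L'},
\end{equation*}
which is at most $\exp(O(K^2))$ by (\ref{eqn.pos}).

For each $j$ with $\alpha_j>0$, average the product of its weight and $1_{A_j}-\alpha_j+\eta/8$ over translates of $X$, and substitute. This gives a weight $\omega_j$ on $X$, with slope $O(KL)$, $O(K)$ characters and mass $\exp(-O(K))$, for which a translate of $A_j$ has mean at least $\alpha_j-\eta/4$.

Add to $Y$, with width $\kappa$, the frequencies $a\xi$ for all $a\in\cA$ and all characters $\xi$ of all the $\omega_j$. Apply Lemma \ref{lem.equi} to $\gamma'$ on this set, with parameter $1/\kappa$, to get a regular $Y'$. The ratio $|Y|/|Y'|$ is moderate, with a bound that does not depend on $R$. By Lemma \ref{lem.equi}(i) and (\ref{eqn.pos}), the weight $k_{L''}(\gamma'(d,d))$ has mass $(L'')^{-O(|\cB|)}\geq\exp(-O(K^2))$ on $Y'$. Let $\mu$ be the corresponding probability measure.

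Since $p$ is large we have $\mu(\{0\})\leq1/2$, so $\mu(A_j)\geq1/2r$ for some $j$. If $\alpha_j=0$ then $\mu$ is an atom for $A_j$, and we go to Step 5.

Otherwise write $a:=a_j$ and $b:=b_j$. Let $\nu$ be the probability measure proportional to $\omega_j1_X$, let $A$ be the translate of $A_j$ above, and put $\alpha:=\nu(A)\geq1/3r$. The density of $\nu\times\mu$ on $X\times Y$ has a moderate bound independent of $R$, so we may choose $R$ to ensure that
\begin{equation}\label{eqn.fair}
\int\Big|\int g(x)(w(x,d)-1)\dd\nu(x)\Big|\dd\mu(d)\leq\kappa\text{ for all $1$-bounded }g.
\end{equation}

Let $P$ be the measure $w(x,d)\nu(x)\mu(d)$. Outside a set of $P$-measure $\exp(-K^4)$ we have $\|\gamma(x,d)\|\leq1/K^5L$ and $\|\gamma'(d,d)\|\leq1/K^5L'$, and $x+ad,x+bd\in X$. At such points, replacing $x$ by $x+ad$ or $x+bd$ changes $\omega_j(x)$ and $w(x,d)$ by factors $1+O(K^{-4})$. With (\ref{eqn.fair}) this shows that each of the events $x\in A$, $x+ad\in A$ and $x+bd\in A$ has $P$-measure $\alpha+O(K^{-4})$. Put
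\begin{equation*}
I(d):=\int1_A(x)1_A(x+ad)1_A(x+bd)w(x,d)\dd\nu(x).
\end{equation*}
By hypothesis $I$ vanishes on $A_j$.

In both of the cases below we substitute
\begin{equation}\label{eqn.subs}
x=x_0-abv\quad\text{and}\quad d=d_0+(b-a)u+bv.
\end{equation}
This moves $x+ad$ by $a(b-a)u$, and moves $x+bd$ by $b(b-a)(u+v)$. Let $B^0$ be a refinement of $Y'$ whose dilates by $\cA^{O(1)}$ are all $\leq Y'_\kappa$. Apply Proposition \ref{prop.lin} to $B^0$ and the twists of $\cB$ that arise from (\ref{eqn.subs}), to get $B$, $B'$ and $B''$. For $u\in B$ and $v\in B'$, the shift (\ref{eqn.subs}) changes the uniform measure on $X\times Y'$ by $O(\sqrt\kappa)$.

\emph{Step 2: too few configurations.} Suppose that $\int I\dd\mu\leq(1-1/8r)\alpha^3$. Write $x_1$, $x_2$ and $x_3$ for $1_A(x+ad)$, $1_A(x)$ and $1_A(x+bd)$, and put
\begin{equation*}
\Phi_0:=x_1+x_3-2\alpha-2\eta\quad\text{and}\quad\Phi_1:=\Phi_0+\alpha^2-x_1x_3=(1-\alpha)^2-(1-x_1)(1-x_3)-2\eta.
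\end{equation*}
Then $\int(x_2\Phi_1+(1-x_2)\Phi_0)\dd P\geq\alpha^3/8r-3\eta\geq8\eta$. So with $(f_2,\Phi)$ equal to one of $(x_2,\Phi_1)$ and $(1-x_2,\Phi_0)$ we have
\begin{equation*}
\int(f_2(\Phi-2\eta)-\eta)\dd P\geq\eta/2.
\end{equation*}
Now $P$ is given by a weight of mass $\exp(-O(K^2))$ on $X\times Y'$. Substituting (\ref{eqn.subs}) and choosing $(x_0,d_0)$ by averaging gives (\ref{eqn.hyp}) with $\varrho=\eta/2$. Both $\Phi_0$ and $\Phi_1$ are at most $0$ when $x_1,x_3\leq\min\{1,\alpha+\eta\}$, so Proposition \ref{prop.lin} gives some $\delta_i>\alpha+\eta$. We go to Step 5.

\emph{Step 3: too many pairs of configurations.} Otherwise, since $I$ vanishes on a set of measure at least $1/2r$, the Cauchy--Schwarz inequality gives $\int I^2\dd\mu\geq(1+1/4r)\alpha^6$. Let $P'$ be the measure $w(x,d)w(x',d)\nu(x)\nu(x')\mu(d)$, and now put
\begin{equation*}
x_1:=1_A(x+ad)1_A(x'+ad),\quad x_2:=1_A(x)1_A(x'),\quad x_3:=1_A(x+bd)1_A(x'+bd).
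\end{equation*}
Then $\int x_1x_2x_3\dd P'=\int I^2\dd\mu$. By (\ref{eqn.fair}), $P'$ has total mass $1+O(\sqrt\kappa)$ and $\int x_2\dd P'=\alpha^2+O(\sqrt\kappa)$. With $\lambda:=\alpha^2+4\eta$ and $\Phi:=x_1x_3-\lambda^2$ we get $\int x_2\Phi\dd P'\geq\alpha^6/4r-10\eta\geq4\eta$, and so
\begin{equation*}
\int(x_2(\Phi-2\eta)-\eta)\dd P'\geq\eta/2.
\end{equation*}

Substitute (\ref{eqn.subs}) and $x'=h-abv$. By averaging there are $x_0$, $d_0$ and a set $E\subset X$ of density $\exp(-K^{O(1)})$ such that (\ref{eqn.hyp}) holds with $\varrho=\eta/2$ for each $h\in E$. The forms, the slope and the number of characters are the same for all $h$. The characters $\xi(h)$ do depend on $h$, but by construction each satisfies
\begin{equation}\label{eqn.xi}
\xi_m(h)y/p=\zeta_m'y/p+\beta_m'(h,y)+O(\sqrt\kappa)\text{ for all }y\in B^0,
\end{equation}
where $\zeta_m'$ is fixed and $\beta_m'$ is zero or a twist of a form in $\cB$.

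Apply Proposition \ref{prop.lin} for each $h\in E$; here $M=r^{O(1)}$. Its conclusion holds for a proportion $\exp(-K^{O(1)})$ of $(z,u,v)$, so after passing to a subset of $E$ of density $\exp(-K^{O(1)})$ we may use the same $(z,u,v)$ for all $h$. We may also assume that $\delta_i>\lambda$ for the same $i\in\{1,3\}$.

\emph{Step 4: the new forms.} In Proposition \ref{prop.lin}(i) we have $f_2(y)=1_A(x_0-aby)1_A(h-aby)$. Expand $k_{L_2}$ there as a Fourier series, which may be truncated at frequencies of size $\exp(K^{O(1)})$. After shrinking $E$ by a further factor $\exp(K^{O(1)})$ there are integer vectors $n_1,\dots,n_M$ of that size, and a $1$-bounded $g$, all independent of $h$, such that
\begin{equation*}
\Big|\E_{y\in B'}g(y)1_A(h-aby)e\big((\phi_l(h)+n_l\cdot\xi(h))y/p\big)\Big|\geq\exp(-K^{O(1)})\text{ for all }h\in E,\ l\in[M].
\end{equation*}
By averaging, $E$ has density $\exp(-K^{O(1)})$ in a translate of $-ab\cdot B''$. We can therefore apply Proposition \ref{prop.frei}, with $B'$ as its Bohr set, to the frequencies $\phi_l+n_l\cdot\xi$. This gives a regular refinement $W$ of $B''$, and $T\subset W$ of density $\exp(-K^{O(1)})$ with $h_1-ab\cdot T\subset E$ for some $h_1$.

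Let $h=h_1-abt$ with $t\in T$, and let $y\in B''+B''$, so that $|y|_{B'}\leq2\kappa$. By Proposition \ref{prop.frei} and (\ref{eqn.xi}), each coordinate of $\xi(h)y/p$ and of $\phi(h)y/p$ is within $\kappa^{1/4}$ of a fixed character in $y$ plus a fixed form in $(t,y)$ which is bilinear on $W_2\times B'_{1/4}$. For $\xi$ these forms are zero or twists of forms in $\cB$. For $\phi$ they are $M$ new forms.

Hence, up to a factor $1+O(\kappa^{1/8})$, the measure in Proposition \ref{prop.lin}(ii) is $\omega'(y,t)\mu_{B''}\ast\mu_{B''}(y)$ for a single weight $\omega'$ of slope $2^MK^{O(1)}L$. Moreover $f_i(y_i+y)=x_1x_3$, where now $x_1:=1_A(e_1+a'y)$ and $x_3:=1_A(e_3+a'y-abt)$ for some fixed $e_1,e_3\in G$ and $a'\in\{a(b-a),b(b-a)\}$. Put $\Phi:=x_1x_3-(\alpha+\eta)^2$. Since $\delta_i>\lambda\geq(\alpha+\eta)^2+3\eta/2$ for every $t\in T$,
\begin{equation*}
\E_{t\in W}\int\omega'(y,t)1_T(t)(\Phi-\eta)\dd\mu_{B''}\ast\mu_{B''}(y)\geq\exp(-K^{O(1)}).
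\end{equation*}

Take a refinement of $W$ whose dilates by $\cA^{O(1)}$ are all $\leq W_\kappa$, and apply Proposition \ref{prop.lin} to it with the twists of the old and new forms. Substitute $y=y_0+u/a'$ and $t=t_0-v/ab$, so that $x_1$, $1_T(t)$ and $x_3$ are functions of $u$, $v$ and $u+v$ respectively. Choosing $(y_0,t_0)$ by averaging gives (\ref{eqn.hyp}), with $\eta/2$ in place of $\eta$ and with $\varrho=\exp(-K^{O(1)})$. Once again some $\delta_i$ exceeds $\alpha+\eta$.

\emph{Step 5: the new stage.} Suppose that we came from Step 2 or Step 4. Then $f_i$ is the indicator of a translate of a dilate of $A_j$ by an element of $\cA^{O(1)}$. Dilating the atom from Proposition \ref{prop.lin}(iii) gives one on which $A_j$ has density at least $\alpha+\eta-1/K\geq\alpha_j+\eta/2$.

In every case the new atom has slope at most $2^{r^{O(1)}}K^{O(1)}L$, which we take as the new $L$. Note that the large value of $M$ in the last application of Proposition \ref{prop.lin} affects only the Bohr set of the atom. Let the new $\cB$ consist of the twists of the old and new forms. Then the mass and number of characters of the new atom are as required.

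The Bohr set of the new atom is a dilate, by an element of $\cA^{O(1)}$, of a set obtained from $Z$ by $O(1)$ successive refinements. Let the new $Z$ be the intersection of the dilates of that set by $\cA^{O(1)}$, so that all the twists are bilinear on it. The other colours keep their atoms.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.core}]
Start with $Z=G$ (frequency $1$ and width $1$), $\cB=\{0\}$, $L=3$ and all $\alpha_j=0$, and apply Lemma \ref{lem.it} repeatedly. Since $\sum_j\alpha_j\leq r$, its first conclusion holds after some $t\leq2r/\eta$ steps.

Every form which occurs is obtained from one of $r^{O(1)}$ forms by multiplying its arguments by elements of $\cA^{O(t)}$ and perhaps transposing. By (\ref{eqn.growth}) we have $|\cB|\leq r^{O(1)}$ throughout. It follows from Lemma \ref{lem.it}(iv) that $\log L$, and hence $K$, is $r^{O(1)}$ throughout.

Passing from $B$ to $q\cdot B_\delta$ only dilates the frequency set. So the frequency set of $Z$ is always contained in the product of $\cA^{O(t)}$ and a set of size $r^{O(1)}$, and by (\ref{eqn.growth}) again all ranks are $r^{O(1)}$. Thus $D\leq r^{O(1)}+\log\log p$, and each step increases $\log(1/\rho)$ by $D^{O(1)}$. We conclude that $\log p\leq(r+\log\log p)^{O(1)}$, which gives the result.
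\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.two}]
First note that in Theorem \ref{thm.core} we may allow $a_j$ and $b_j$ to be zero or equal, provided that they take at most three values between them. Indeed, we can enlarge $\{a_j,b_j\}\setminus\{0\}$ to a pair using $1$ and $2$.

Apply Lemma \ref{lem.forms} with $n=2$. If $k\leq2$ then the forms are among $t_1$, $t_2$, $t_1+at_2$ and $t_1+bt_2$ for some $a$ and $b$, and we apply Theorem \ref{thm.core} directly. If $k=3$ then they are
\begin{equation*}
t_1,\quad t_2,\quad t_3,\quad t_1+at_2+bt_3,\quad t_2+ct_3.
\end{equation*}
When $a=0$ we put $t_1=t_2$ and are in the previous case.

When $a\neq0$, split each colour class $A$ into $A^+:=\{y\in A:ay\in A-A\}$ and $A^-:=A\setminus A^+$. By definition $A^-$ contains no triple $d,x,x+ad$. If $A^+$ contained $t_3$, $t_2$, $t_2+ct_3$ and $t_2+(b/a)t_3$, then $at_2+bt_3\in A-A$. There would then be $t_1\in A$ with $t_1+at_2+bt_3\in A$, giving a monochromatic solution. So Theorem \ref{thm.core} applies to these $2r$ sets, and the result is proved.
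\end{proof}

\end{document}
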